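\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\bigin}{bigin}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A short proof of R\"omer's theorem on the regularity of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\"omer proved that for an equigenerated ideal $I$ the function
$\reg(I^j)$ is linear as soon as $j$ reaches the largest $y$-degree of a
minimal generator of the bigeneric initial ideal of the Rees ideal. We
derive this from a cancellation rule for monomials by a short induction on
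the number of variables. Like the original proof, ours needs characteristic
zero. We show that the statement is false in every positive characteristic,
and give a bound which holds in all characteristics.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an infinite field and let $I\subset K[x_1,\ldots,x_n]$ be a
nonzero ideal generated by $m$ forms of degree $d$. Its Rees algebra has a
bigraded presentation $R(I)=S/J$ with $S=K[x_1,\ldots,x_n,y_1,\ldots,y_m]$.
By \cite{CUHETR} and \cite{KO} the function $\reg(I^j)$ is eventually linear.
R\"omer \cite[5.3]{RO} made this effective. He showed that
$$
\reg(I^j)\leq jd+\reg_x(R(I))\quad\text{for all } j,
$$
and that there is a constant $0\leq c\leq\reg_x(R(I))$ with
$$
\reg(I^j)=jd+c\quad\text{for } j\geq m_y(\bigin(J)).
$$
Here $m_y(\bigin(J))$ is the largest $y$-degree of a minimal generator of
the bigeneric initial ideal of $J$.

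For the inequality Herzog, Hibi and Zheng \cite[1.1]{HEHIZH} found a proof of
a few lines, which we repeat. For the equality we know of no proof other
than the original one. The short argument in \cite{BRCOVA} gives eventual
linearity without a bound for $j$, and \cite{EIUL} gives a different bound
for ideals of finite colength. The proof in \cite{RO} chooses a generic almost
regular sequence and expresses $\reg(I^j)$ through its annihilator modules by
a theorem of \cite{ARHE}. It then finds the top degrees of these modules for
a bistable ideal, by splitting the ideal into stable ideals and following
their minimal generators after a truncation.

We keep R\"omer's idea, which goes back to Bayer and Stillman \cite{BAST}, of
comparing annihilators modulo $J$ and modulo $\bigin(J)$ (see also
\cite{BEBUCHTS}). Our point is that neither the annihilators nor the
regularity have to be determined. It is enough to know that, above the
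degrees of the generators, the last variable of a monomial in $\bigin(J)$
can be cancelled. For the $x$-variables this rule says that $x_n$ is almost
regular, so no sequence has to be chosen. For the $y$-variables it says that
the degrees in which $x_n$ has a kernel do not depend on $j$. Induction on
$n$ finishes the proof. This is done in \ref{cancel}--\ref{main}, for powers
and symmetric powers at once. The two textbook lemmas which we need are
proved in Section 1. As a by-product we recover the results
\cite[2.2, 4.2]{RO} on the $x$-regularity.

The statement of \cite[5.3]{RO} does not mention the characteristic. Its proof,
however, uses \cite[4.2]{RO} and the bistability of $\bigin(J)$, for both of
which $\chara(K)=0$ is assumed there. The last section, which is not needed
for the proof, shows that this hypothesis cannot be removed: in every
positive characteristic the equality fails for a monomial ideal in three
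variables. It also shows that our argument gives the equality in any
characteristic for $j>m\,(m_y(\bigin(J))-1)$.

\section{Preliminaries}

We grade $S$ by $\deg(x_i)=(1,0)$ and $\deg(y_k)=(0,1)$, and write $\deg_x$
and $\deg_y$ for the two components of the degree. We assume $m\geq1$ but
allow $n=0$. Set $S_x=K[x_1,\ldots,x_n]$, $S_y=K[y_1,\ldots,y_m]$ and
$\mm_x=(x_1,\ldots,x_n)$. For a finitely generated bigraded $S$-module $M$,
each $M_{(\ast,j)}=\bigoplus_a M_{(a,j)}$ is a finitely generated graded
$S_x$-module. If $J$ is a bigraded ideal and $L_\bullet$ is the minimal
bigraded free resolution of $R=S/J$, then
$$
\reg_x(R)=\max\{a-i\colon L_i \text{ has a basis element of $x$-degree } a\}.
$$
For a finitely generated graded $S_x$-module $M$ we use both of the usual
descriptions
$$
\reg(M)=\max\{a-i\colon \Tor_i^{S_x}(K,M)_a\neq0\}
       =\max\{a+i\colon H^i_{\mm_x}(M)_a\neq0\},
$$
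with $\reg(0)=-\infty$. In particular, a module of finite length has its top
degree as regularity, and a module killed by $x_n$ has the same regularity
over $S_x$ and over $K[x_1,\ldots,x_{n-1}]$.

Monomials of equal bidegree are compared reverse lexicographically, with
$y_1>\ldots>y_m>x_1>\ldots>x_n$ as in \cite{RO}. For a monomial ideal $B$ let
$m_x(B)$ and $m_y(B)$ be the largest $x$-degree and the largest $y$-degree of
a minimal generator, or $0$ if $B=0$.

We quote the basic properties of bigeneric initial ideals from
\cite[Section 1]{ARCRNE}; see \cite[15.18, 15.20]{EI} for the graded case.
For all $g$ in a dense open subset of $\GL(n,K)\times\GL(m,K)$ the ideal
$\ini(gJ)$ is the same. It is denoted by $\bigin(J)$, and it is invariant
under each substitution $x_k\mapsto x_k+x_l$ or $y_k\mapsto y_k+y_l$ with
$l<k$. If $\chara(K)=0$, it is therefore \emph{strongly bistable}: replacing
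a factor $x_k$ by $x_l$, or a factor $y_k$ by $y_l$, with $l<k$, keeps a
monomial inside $\bigin(J)$.

The next two lemmas are standard, see \cite[15.12, 20.20]{EI}.

\begin{Lemma}
\label{revlex}
Let $R=S/J$ and $B=\ini(J)$. Then $\ini(J+(x_n))=B+(x_n)$, and
$\dim_K(0:_Rx_n)_{(a,j)}$ is the number of monomials of bidegree $(a,j)$ in
$(B:x_n)\setminus B$.
\end{Lemma}

\begin{proof}
In each bidegree the monomials divisible by $x_n$ are smaller than all
others. Let $f\in J$ be bihomogeneous. If $x_n$ does not divide $\ini(f)$,
then adding a multiple of $x_n$ of the same bidegree does not change
$\ini(f)$. If $x_n$ divides $\ini(f)$, then it divides $f$. Hence
$\ini(J+(x_n))=B+(x_n)$ and $\ini(J:x_n)=B:x_n$. Now use that an ideal and
its initial ideal have the same Hilbert function.
\end{proof}

\begin{Lemma}
\label{section}
Let $M$ be a finitely generated graded $S_x$-module and $x$ a linear form
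such that $N=(0:_Mx)$ has finite length. Then
$$
\reg(M)=\max\{\reg(N),\ \reg(M/xM)\}.
$$
\end{Lemma}

\begin{proof}
Assume $M\neq0$, and write $r=\reg(M)$ and $H^i=H^i_{\mm_x}$. Since $N$ has
finite length, there is an exact sequence
$$
0\to N(-1)\to H^0(M)(-1)\overset{x}{\to}H^0(M)\to H^0(M/xM)
\to H^1(M)(-1)\overset{x}{\to}\ldots.
$$
It shows that the maximum is at most $r$. Choose $i$ with
$H^i(M)_{r-i}\neq0$. This space is killed by $x$. So it lies in $N_r$ if
$i=0$, and in the image of $H^{i-1}(M/xM)_{r-i+1}$ if $i>0$. Thus the maximum
is at least $r$.
\end{proof}

\section{Powers and symmetric powers}

Call $y_k$ \emph{final} for a monomial $w$ if no $y_l$ with $l>k$ divides $w$.
We say that a monomial ideal $B$ \emph{cancels $y$ from degree $t$} if
$$
wy_k\in B\ \Longrightarrow\ w\in B
\qquad\text{whenever $\deg_y(w)\geq t$ and $y_k$ is final for $w$.}
$$
Cancellation of $x$ is defined in the same way. The following exchange is
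familiar from the theory of stable ideals, see \cite{ELKE} and
\cite{EIRETO}.

\begin{Lemma}
\label{cancel}
A strongly bistable ideal $B$ cancels $x$ from degree $m_x(B)$ and cancels
$y$ from degree $m_y(B)$.
\end{Lemma}

\begin{proof}
The two cases are alike, and we treat $y$. Write $wy_k=zh$ with a minimal
generator $z$ of $B$. If $y_k$ divides $h$, then $z$ divides $w$. Otherwise
$y_k$ divides $z$. Since $\deg_y(h)>0$, some $y_l$ with $l<k$ then divides $h$,
and $zy_l/y_k\in B$ divides $w$.
\end{proof}

\begin{Proposition}
\label{constant}
Let $R=S/J$. Suppose that $B=\ini(J)$ cancels $x$ from some degree $s$ and
cancels $y$ from degree $t\geq0$. Then $\reg(R_{(\ast,j)})$ is the same for
all $j\geq t$.
\end{Proposition}

\begin{proof}
We move between the $y$-degrees $j\geq t$ by multiplying a monomial with
$y_m$, or by dividing it by the last $y$-variable which occurs in it. By
cancellation of $y$, these moves do not affect membership in $B$, nor, for
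$n>0$, in $B:x_n$.

We use induction on $n$. For $n=0$ the number $\reg(R_{(\ast,j)})$ is $0$ if
some monomial of degree $j$ lies outside $B$, and $-\infty$ otherwise. The
moves show that this does not depend on $j\geq t$.

Let $n>0$ and $N=(0:_Rx_n)$. By \ref{revlex} we have $N_{(a,j)}\neq0$ exactly
when $(B:x_n)\setminus B$ contains a monomial of bidegree $(a,j)$.
Cancellation of $x$ excludes this for $a\geq s$. So $N_{(\ast,j)}$ has finite
length, and \ref{section} gives
$$
\reg(R_{(\ast,j)})=\max\{\reg(N_{(\ast,j)}),\ \reg((R/x_nR)_{(\ast,j)})\}.
$$
By the moves, the set $\{a\colon N_{(a,j)}\neq0\}$ does not depend on
$j\geq t$, so neither does the first term. The second term does not depend on
$j\geq t$ by induction. Indeed, by \ref{revlex} the initial ideal belonging to
$R/x_nR$ is $B\cap K[x_1,\ldots,x_{n-1},y_1,\ldots,y_m]$, and this inherits
both cancellation rules.
\end{proof}

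Let $I=(f_1,\ldots,f_m)\subset S_x$ be a nonzero ideal with all $f_k$ of
degree $d$. Sending $y_k$ to $f_k$, placed in the first power of $I$, presents
the Rees algebra $R(I)=\bigoplus_jI^j$ and the symmetric algebra
$S(I)=\bigoplus_jS^j(I)$ as bigraded quotients of $S$. We can now prove
\cite[5.3, 5.4]{RO}.

\begin{Theorem}[R\"omer]
\label{main}
Let $R=S/J$ be $R(I)$ or $S(I)$, and let $M_j$ be $I^j$ or $S^j(I)$
respectively. Then:
\begin{enumerate}
\item
$\reg(M_j)\leq jd+\reg_x(R)$ for all $j\geq0$.
\item
If $\chara(K)=0$, there is an integer $0\leq c\leq\reg_x(R)$ such that
$\reg(M_j)=jd+c$ for all $j\geq m_y(\bigin(J))$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We have $M_j\cong R_{(\ast,j)}(-jd)$, so $\reg(M_j)=jd+\reg(R_{(\ast,j)})$.

(i) We follow \cite{HEHIZH}. Each $S(-a,-b)_{(\ast,j)}$ is a direct sum of
copies of $S_x(-a)$. Hence $(L_\bullet)_{(\ast,j)}$ is a free resolution of
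$R_{(\ast,j)}$ whose $i^{\rm th}$ term is generated in degrees at most
$i+\reg_x(R)$.

(ii) A bigraded change of coordinates does not alter $\reg(R_{(\ast,j)})$, so
we may assume that $\ini(J)=\bigin(J)$. By \ref{cancel} and \ref{constant},
$\reg(R_{(\ast,j)})$ has a constant value $c$ for $j\geq m_y(\bigin(J))$. We have
$c\geq0$ because $R_{(\ast,j)}$ is nonzero and generated in degree $0$, and
$c\leq\reg_x(R)$ by (i).
\end{proof}

The same lemmas give the results \cite[2.2, 4.2]{RO}, which we have not used.
They are parts (ii) and (iii) below. Part (i) is a case of
\cite[2.1]{BRCOVA}. Parts (i) and (ii) hold equally with $x$ and $y$
interchanged.

\begin{Corollary}
\label{xreg}
Let $R=S/J\neq0$, and set $N^i=(0:_{R/(x_{i+1},\ldots,x_n)R}x_i)$ for
$1\leq i\leq n$. Then:
\begin{enumerate}
\item
$\reg_x(R)=\max_j\reg(R_{(\ast,j)})$.
\item
If all $N^i$ vanish in large $x$-degrees, then $\reg_x(R)$ is the maximum of
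$0$ and of the $x$-degrees in which some $N^i$ is nonzero.
\item
If $\chara(K)=0$, then $\reg_x(S/J)=\reg_x(S/\bigin(J))$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) Let $r=\reg_x(R)$. The proof of \ref{main}(i) bounds the maximum by $r$.
Take a basis element of some $L_i$ of bidegree $(i+r,j)$. It is a cycle of
$L_\bullet/\mm_xL_\bullet$, since $L_{i-1}$ is generated in $x$-degrees below
$i+r$. It is not a boundary, by minimality. Hence
$\Tor_i^{S_x}(K,R_{(\ast,j)})_{i+r}\neq0$.

(ii) Apply \ref{section} $n$ times to each $R_{(\ast,j)}$ and use (i).

(iii) Assume that $\ini(J)=\bigin(J)$. By \ref{revlex} the modules $N^i$ of
$S/J$ and of $S/\ini(J)$ have the same Hilbert functions. By \ref{cancel} they
vanish in large $x$-degrees. So (ii) applies to both algebras.
\end{proof}

\section{Positive characteristic}

So far the characteristic has only served to supply the hypothesis of
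\ref{cancel}. In general, cancellation starts later. The bound below is known
from the study of stable truncations of Borel-fixed ideals, see
\cite{EIRETO} and \cite{AHAN}.

\begin{Proposition}
\label{allchar}
Let $K$ have any characteristic, let $B=\bigin(J)$ and
$t=\max\{1,m_y(B)\}$. Then $B$ cancels $y$ from degree $m(t-1)+1$, and the
analogous statement holds for $x$. Consequently, \ref{xreg}{\rm(iii)} holds in
any characteristic, and so does \ref{main}{\rm(ii)} for $j>m(t-1)$.
\end{Proposition}

\begin{proof}
Write $wy_k=zh$ as in \ref{cancel}, and assume that $y_k$ does not divide
$h$. The exponent $e$ of $y_k$ in $z$ satisfies $1\leq e\leq t$. Since
$\deg_y(h)>(m-1)(t-1)$, some $y_l^t$ with $l<k$ divides $h$. The monomial
$z(y_l/y_k)^e$ has coefficient $1$ in the image of $z$ under
$y_k\mapsto y_k+y_l$. So it lies in $B$, and it divides $w$. The consequences
follow by using this in place of \ref{cancel}.
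\end{proof}

To show that the bound of \ref{main}(ii) itself fails, we have to estimate
the degrees of the generators of an initial ideal. Let $T=K[y_1,\ldots,y_r]$
carry the reverse lexicographic order. Then \ref{revlex} holds for graded
ideals of $T$ and the variable $y_r$, with the same proof. The sequence
$y_r,\ldots,y_1$ is \emph{almost regular} on a finitely generated graded module
$Q$ if each $y_k$ has a kernel of finite length on $Q/(y_{k+1},\ldots,y_r)Q$.
This holds in generic coordinates (see \cite{ARHE}), and it is not affected by
factoring out a submodule of finite length. Part (i) of the next lemma is due
to Bayer and Stillman \cite{BAST}.

\begin{Lemma}
\label{generators}
Let $Q=T/C$ for a proper graded ideal $C$, and let $y_r,\ldots,y_1$ be almost
regular on $Q$. Set $y=y_r$.
\begin{enumerate}
\item
$\ini(C)$ is generated in degrees at most $\reg(Q)+1$.
\item
Let $q\geq4$, and let $Q\to H\oplus G$ be a map of finitely generated graded
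$T$-modules which is bijective in degrees $\geq2$. Suppose that
$\reg(H)\leq2$, that $y$ is a nonzerodivisor on $H$, and that $G$ is a free
$K[y]/(y^q)$-module with a homogeneous basis in degrees $<q$. Then $\ini(C)$ is
generated in degrees at most $q+3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Write a minimal generator as $wy_k$ with $y_k$ final for $w$. By
\ref{revlex} the kernel of $y_k$ on $Q/(y_{k+1},\ldots,y_r)Q$ is nonzero in
degree $\deg(w)$. So $\deg(w)\leq\reg(Q)$ by \ref{section}.

(ii) The map $Q/yQ\to H/yH\oplus G/yG$ is bijective in degrees $\geq3$. Hence
$\reg(Q/yQ)\leq q-1$, and by (i) and \ref{revlex} the minimal generators of
$\ini(C)$ which are prime to $y$ have degree at most $q$.

Let $P$ be the kernel of $T\to Q\to H$. Then $y^qP\subseteq C\subseteq P$, and
$P/C$ has finite length. The cokernel of $T/P\subseteq H$ lies in degrees
$\leq1$, so $\reg(T/P)\leq2$. By (i), $\ini(P)$ is generated in degrees at
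most $3$.

Now let $wy^b$ be a minimal generator of $\ini(C)$, with $b\geq1$ and $w$ prime
to $y$. A form with this initial monomial is divisible by $y^b$. So there is a
form $g$ with $\ini(g)=w$ and $gy^b\in C$. As $y$ is a nonzerodivisor on $H$, we
have $g\in P$. Thus $w$ has a divisor $w'\in\ini(P)$ of degree at most $3$, and
$w'y^q\in\ini(C)$. If $b\geq q$, minimality gives $wy^b=w'y^q$ and we are done.

Let $b<q$. The image of $g$ in $H\oplus G$ lies in $G$ and is killed by $y^b$,
so it lies in $yG$. If $\deg(w)\geq3$, it follows that $g\in C+(y)$. Then
$w\in\ini(C)$ by \ref{revlex}, which contradicts minimality. Hence
$\deg(wy^b)\leq q+1$.
\end{proof}

\begin{Theorem}
\label{counter}
Let $\chara(K)=p>0$, let $q\geq7$ be a power of $p$, and set $d=3q+1$. In
$A=K[x_1,x_2,x_3]$ let $\fa=(x_1^q,x_2^q)$, and let $I$ be the ideal generated by
$\fa_d+x_3^{3q}A_1$. Write $R=R(I)=S/J$, using a basis $f_1,\ldots,f_m$ of $I_d$.
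Then:
\begin{enumerate}
\item
$\reg(I^j)=jd+\max\{0,\,2q-2-j\}$ for all $j\geq1$.
\item
$m_y(\bigin(J))\leq q+3$.
\end{enumerate}
Since $q+3<2q-2$, the function $\reg(I^j)-jd$ is not constant for
$j\geq m_y(\bigin(J))$.
\end{Theorem}

\begin{proof}
(i) We claim that
\begin{equation}
\label{powers}
(I^j)_{jd+a}=\fa_{jd+a}+x_3^{3qj}A_{j+a}\qquad\text{for } j\geq1,\ a\geq0.
\end{equation}
The only point to check is that a monomial $x_i^qv$ with $i\leq2$ and of degree
at least $jd$ lies in $I^j$. This is clear for $j=1$. For $j\geq2$ we have
$\deg(v)\geq5q+2$, so either $v\in\fa$ or $x_3^d$ divides $v$. In both cases a
monomial of $I_d$ divides $v$, and induction on $j$ applies.

By \eqref{powers} the monomials of degree $jd+a$ outside $I^j$ are the
$x_1^\alpha x_2^\beta x_3^\gamma$ with $\alpha,\beta<q$ and
$\alpha+\beta>j+a$. They exist exactly when $j+a<2q-2$. As $A/I^j$ has finite
length, $\reg(I^j)$ is the least degree $\geq0$ in which $A/I^j$ vanishes. This
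gives (i).

(ii) We first fix coordinates. To obtain $\bigin(J)$ one presents $R$ by generic
bases $\xi_1,\xi_2,\xi_3$ of $A_1$ and $f_1,\ldots,f_m$ of $I_d$. Adding
multiples of $\xi_3$ to $\xi_1$ and $\xi_2$ changes the defining ideal by a
substitution which preserves all initial terms. So we may assume that
$\xi_1,\xi_2$ span $Kx_1+Kx_2$. Since $q$ is a power of $p$, we then have
$\fa=(\xi_1^q,\xi_2^q)$, and $\xi_3^{3q}$ is a nonzero scalar multiple of
$x_3^{3q}$ modulo $\fa$. Hence $I$ has the same description in the $\xi_i$ as in
the $x_i$. We may therefore assume that $\xi_i=x_i$, that the $f_k$ are generic,
and that $\ini(J)=\bigin(J)$. Modulo $\fa$ we have $f_k\equiv x_3^{3q}\lambda_k$
with generic linear forms $\lambda_k$.

Let $uv$ be a minimal generator of $\ini(J)$ with $u\in A$ and $1\neq v\in S_y$.
We must show that $\deg(v)\leq q+3$. Since $R$ is a domain, $x_3$ does not divide
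$u$, by \ref{revlex}. Set $F=R_{(0,\ast)}=\bigoplus_jR_{(0,j)}$ and
$$
Q_u=\sum_{u'\leq u}u'F\Big/\sum_{u'<u}u'F\cong S_y/C_u,
$$
where $u'$ runs over the monomials in $A$ of degree $\deg(u)$. Our order compares
the $x$-parts first. So a monomial $v'\in S_y$ lies in $\ini(C_u)$ exactly when
$uv'\in\ini(J)$, and $v$ is a minimal generator of $\ini(C_u)$. Only finitely many
$u$ occur, so we may assume that $y_m,\ldots,y_1$ is almost regular on $Q_u$.

Next we describe $R/x_3R$ and $F/y_mF$. Put $D=A/\fa$. By \eqref{powers} there are
exact sequences
$$
0\to R_{(a,j)}\to A_{jd+a}\oplus D_{j+a}\to D_{jd+a}\to0\qquad(a,j\geq0),
$$
where the second map is $(g,h)\mapsto g-x_3^{3qj}h$. They form a sequence of
$S$-modules, with $y_k$ acting as $(f_k,\lambda_k)$ in the middle and as $f_k$ on
the right. The forms $x_3$ and $f_m$ are nonzerodivisors on $D$, and
$\dim_KD_i=q^2$ for $i\geq2q-2$. So they act bijectively in these degrees. With
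$A'=K[x_1,x_2]$ and $D'=A'/(x_1^q,x_2^q)$, the snake lemma shows that the natural
maps
\begin{align}
\label{modx}
(R/x_3R)_{(a,j)}&\to A'_{jd+a}\oplus D'_{j+a} &&\text{for } a,j\geq1,\\
\label{mody}
(F/y_mF)_j&\to (A/f_mA)_{jd}\oplus(D/\lambda_mD)_j &&\text{for } j\geq2
\end{align}
are bijective.

Two kinds of modules will occur. The first is the Veronese ring
$H=E^{(d)}=\bigoplus_jE_{jd}$, where $E$ is $K[x_1]$, $A'$ or $A/f_mA$. It is finite
over $S_y$, because $A/I$ has finite length. The ring $E$ has dimension at most $2$,
and its local cohomology vanishes in degrees $\geq d$. Hence $\reg(H)\leq2$.
Moreover $E$ is Cohen--Macaulay of positive dimension, so a generic element of
$I_d$ is a nonzerodivisor on it. The second is $G=A'/(x_1^q,x_2^e)$ with
$0\leq e\leq q$. For a generic linear form $\lambda\in A'$ we have
$(x_1^q,x_2^e)=(\lambda^q,x_2^e)$, because $q$ is a power of $p$. So $G$ is free
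over $K[\lambda]/(\lambda^q)$ with basis $1,x_2,\ldots,x_2^{e-1}$.

Suppose that $u=1$. Then $Q_u=F$ is a domain. By \ref{revlex}, $v$ is prime to $y_m$
and is a minimal generator of the initial ideal belonging to $F/y_mF$. By
\eqref{mody} we may apply \ref{generators}(ii) with $y=y_{m-1}$,
$H=(A/f_mA)^{(d)}$ and $G=D/\lambda_mD\cong D'$. Hence $\deg(v)\leq q+3$.

Suppose that $u=x_1^bx_2^c\neq1$. Then $Q_u$ is the image of $x_2^cR_{(b,\ast)}$ in
$R/x_3R$, modulo the image of $x_2^{c+1}R_{(b-1,\ast)}$, where $R_{(-1,\ast)}=0$. For
all $a\geq0$ and $j\geq1$ the map $R_{(a,j)}\to A'_{jd+a}\oplus D'_{j+a}$ is onto,
since it takes the two terms of \eqref{powers} onto the two summands. So
\eqref{modx} yields a map $Q_u\to H\oplus G$ which is bijective in degrees $\geq1$,
with $H$ and $G$ as follows.

If $b=0$, then $H=(A')^{(d)}$ and $G=A'/(x_1^q,x_2^e)$ with $e=\max\{q-c,0\}$. So
$\deg(v)\leq q+3$ by \ref{generators}(ii). If $b\geq1$, then $H\cong K[x_1]^{(d)}$,
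and $G_j$ is spanned by the class of $x_1^{j+b}x_2^c\in D'$. So $G_j=0$ for
$j\geq q$. Hence $\reg(Q_u)<q$, and $\deg(v)\leq q$ by \ref{generators}(i).
\end{proof}

\end{document}
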